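\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\U}{\mathrm U}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\vp}{\varpi}

\begin{document}

\title[Casimir elements of a single module]{Higher-order Casimir elements of a single module generate the centre of a quantum group in every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher-order Casimir elements of the natural module are known to generate the centre of the Drinfeld--Jimbo quantum group in types $\mathsf A$ and $\mathsf C$. In types $\mathsf B$ and $\mathsf D$ they must be supplemented by elements coming from spin modules. We prove that, for every simple Lie algebra, there is a single module whose higher-order Casimir elements generate the centre. In each of the five exceptional types the smallest nontrivial module has this property, and allowing negative orders gives explicit algebraically independent generators. For an arbitrary simple module we determine the normalisation of the algebra generated by its Casimir elements. It is the whole centre exactly when the weights of the module generate the weight lattice.
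\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief history}
Let $\U_q(\fg)$ be the quantum group of a complex simple Lie algebra $\fg$ of rank $n$, with $q$ an indeterminate. Rosso and Tanisaki \cite{Ros90,Tan92} identified its centre with the character ring of $\fg$. Drinfeld and Reshetikhin \cite{Dri90,Res90} obtained central elements from the universal $R$-matrix. Zhang, Gould and Bracken \cite{ZGB91,GZB91} attached a sequence of central elements $C_{V,1},C_{V,2},\dots$ to each finite-dimensional module $V$. These are the higher-order quantum Casimir elements, and they were conjectured to generate the centre (see \cite{DZ25}).

If $V$ may vary, order one suffices: the elements $C_{V,1}$ of the fundamental modules are generators \cite{Dri90,Res90,Dai22}. The harder problem is to fix $V$ and vary the order. For the natural module, Baumann \cite{Bau98} obtained the whole centre in types $\mathsf A$ and $\mathsf C$, and the fixed algebra of an involution in types $\mathsf B$ and $\mathsf D$. Li \cite{Li10} treated type $\mathsf A$ by means of hook partitions. The closest work to ours is that of Dai and Zhang \cite[Theorem 5.1]{DZ25}. They show that orders $1,\dots,n$ of the natural module suffice in type $\mathsf C_n$. In types $\mathsf B_n$ and $\mathsf D_n$ they give generating sets that use two and three modules respectively. We know of no earlier single-module result for the exceptional types, or for types $\mathsf B$ and $\mathsf D$ in general rank.

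\subsection{Main results and approach}
Our main result, Theorem \ref{thm:main}, says that \emph{for every simple $\fg$ there is one module $V$ such that the elements $C_{V,\ell}$, $\ell\ge1$, generate the centre.}

In the exceptional types, $V$ can be taken to be the smallest nontrivial module. The $C_{V,\ell}$ are linear combinations of the quantum traces $T_{V,k}$ of the powers of an invertible operator, and these traces make sense for all $k\in\Z$. We obtain the following.
\begin{equation}\label{tab:main}
\begin{array}{c|c|l|l}
\fg&\dim V&\text{free generators }T_{V,k}&\text{generators }C_{V,\ell}\\ \hline
\mathsf G_2&7&k=1,2&1\le\ell\le2\\
\mathsf F_4&26&k=1,\pm2,3&1\le\ell\le49\\
\mathsf E_6&27&k=\pm1,\pm2,\pm3&1\le\ell\le53\\
\mathsf E_7&56&k=1,\pm2,\pm3,\pm4&1\le\ell\le111\\
\mathsf E_8&248&k=1,\pm2,\pm3,\pm4,5&1\le\ell\le481
\end{array}
\end{equation}
In every type, and in particular in types $\mathsf B$ and $\mathsf D$, a direct sum of sufficiently many simple modules with generic multiplicities works. In type $\mathsf D_{2m}$ no simple module does. This follows from our second result, Theorem \ref{thm:norm}, which computes the normalisation of the algebra generated by the $C_{V,\ell}$ for every simple $V$.

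The argument of \cite{Li10,DZ25} is triangular: each new order supplies one new fundamental character. In types $\mathsf E$ and $\mathsf F$ this breaks down, because two new characters can enter at the same order. Our new idea is to use the orders $k$ and $-k$ together. They are related by $q\mapsto q^{-1}$, and this gives two independent linear equations for the two characters. A finiteness theorem then shows that the negative orders can be traded for finitely many positive ones. The statement about generic multiplicities is a Bertini-type dimension count. Its input is an identity of Baumann \cite{Bau98}.

One would like every simple module whose weights generate the weight lattice to work. We prove this only up to normalisation; see Remark \ref{rem:open}. Quantum supergroups are not treated here; see \cite{LLZ26} for recent work on $\mathfrak{gl}_{M|N}$.

Section \ref{sec:pre} fixes definitions. Section \ref{sec:eig} treats eigenvalues, finiteness and normalisation. Section \ref{sec:exc} contains the character computations in the exceptional types. Section \ref{sec:vary} studies the dependence on the highest weight, and Section \ref{sec:main} proves the main theorem.

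\subsection{Notation}
The simple roots $\alpha_i$ and fundamental weights $\vp_i$ are numbered as in \cite{Bou68}, whose plates contain all the numerical data we use. The symbols $\Phi$, $\Phi^+$, $W$, $\rho$, $Q$, $P$, $P^+$ have their usual meanings. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. Short roots have $(\alpha,\alpha)=2$; another scaling only renames $q$. The ground field is $\K=\mathbb C(q^{1/m_o})$, where $m_o(P,P)\subseteq\Z$. We put $c(\nu)=(\nu,\nu+2\rho)$. If $\mu<\nu$ are dominant, then $c(\mu)<c(\nu)$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Harish-Chandra isomorphism}
As in \cite{DZ25}, $\U=\U_q(\fg)$ is the $\K$-algebra with generators $E_i$, $F_i$ and $K_\mu$ $(\mu\in P)$. Modules are finite-dimensional and of type 1. The simple module $L(\lambda)$, $\lambda\in P^+$, has weight multiplicities $m_\lambda(\mu)$. Let $R=\K[P]^W$, and for every $\nu\in P$ set
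\[
\Delta=\sum_{w\in W}\sgn(w)e^{w\rho},\qquad
\chi(\nu)=\Delta^{-1}\sum_{w\in W}\sgn(w)e^{w(\nu+\rho)}\in R .
\]
Every $\sum b_\mu e^\mu\in R$ is equal to $\sum b_\mu\chi(\mu)$. The ring $R$ is a polynomial algebra in the elements $x_i=\chi(\vp_i)$. For $\kappa=\sum\kappa_i\vp_i\in P^+$, write $x^\kappa=\prod x_i^{\kappa_i}$. Then $\chi(\nu)$, for $\nu\in P^+$, is $x^\nu$ plus an integral combination of the $x^\kappa$ with $\kappa<\nu$.

\begin{theorem}[\cite{Ros90,Tan92}]
There is an algebra isomorphism $\varphi:\mathcal Z(\U)\to R$ such that $z$ acts on $L(\nu)$ by the value of $\varphi(z)$ at $e^\mu=q^{2(\nu+\rho,\mu)}$.
\end{theorem}

We identify $\mathcal Z(\U)$ with $R$ through $\varphi$.

For $J\subseteq\{1,\dots,n\}$, let $W_J$ and $Q_J$ be the Weyl group and root lattice generated by the $\alpha_j$, $j\in J$. Define $\Delta_J$ and $\chi_J(\nu)$ as above, with the sums taken over $W_J$. Then $\chi_J(\nu)\in e^\nu\Z[Q_J]$. For dominant $\nu$, it is the part of $\chi(\nu)$ with weights in $\nu+Q_J$.

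\subsection{Higher-order quantum Casimir elements}
For a representation $\pi:\U\to\mathrm{End}(V)$, let
\[
\Gamma_V=(\pi\otimes\mathrm{id})(\mathcal R_{21}\mathcal R)\in\mathrm{End}(V)\otimes\U ,
\]
where $\mathcal R$ is the universal $R$-matrix. This is the operator $L_V^TL_V$ of \cite{DZ25}. It is a product of Cartan factors and unipotent factors, so it is invertible. It commutes with the action of $\U$. For $V=L(\lambda)$, it acts on each summand $L(\kappa)$ of $V\otimes L(\nu)$ by the scalar $q^{c(\kappa)-c(\lambda)-c(\nu)}$ \cite{Dri90,Res90,GZB91}. By \cite[Proposition 1]{ZGB91}, the partial traces
\[
C_{V,\ell}=\mathrm{Tr}_1\Big((\pi(K_{2\rho})\otimes1)\Big(\frac{\Gamma_V-1}{q-q^{-1}}\Big)^{\ell}\Big),\qquad
T_{V,k}=\mathrm{Tr}_1\big((\pi(K_{2\rho})\otimes1)\Gamma_V^{\,k}\big)
\]
are central for $\ell\ge0$ and $k\in\Z$. They are additive in $V$, and $T_{V,0}=\qdim V\in\K$. The binomial theorem gives
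\[
\K[C_{V,1},\dots,C_{V,N}]=\K[T_{V,1},\dots,T_{V,N}]\qquad(N\ge1).
\]
We write $T_{\lambda,k}=T_{L(\lambda),k}$, and let $A_V\subseteq R$ be the algebra generated by all the $C_{V,\ell}$.

\section{Eigenvalues and finiteness}\label{sec:eig}

\subsection{Harish-Chandra images}
The formulas in this subsection are known in substance; see \cite{GZB91,Bau98}, the account in \cite[\S4]{DRV12}, and the torus knot formula of Rosso and Jones \cite{RJ93}. We derive them in our notation. Put
\[
z_{\lambda,\mu}=q^{(\mu,\mu)-c(\lambda)}e^\mu,\qquad
D_\mu=\prod_{\alpha\in\Phi^+}\frac{q^{(\alpha,\mu)}e^\alpha-q^{-(\alpha,\mu)}}{e^\alpha-1}
=\Delta^{-1}\sum_{w\in W}\sgn(w)q^{2(w\rho,\mu)}e^{w\rho}.
\]
Each factor of the product is unchanged by $\alpha\mapsto-\alpha$. Hence $gD_\mu=D_{g\mu}$ for every automorphism $g$ of $\Phi$.

\begin{proposition}\label{prop:eig}
For $\lambda\in P^+$ and $k\in\Z$,
\begin{equation}\label{eq:T}
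T_{\lambda,k}=\sum_\mu m_\lambda(\mu)D_\mu z_{\lambda,\mu}^k
=q^{-kc(\lambda)}\sum_\mu m_\lambda(\mu)q^{k(\mu,\mu)+2(\rho,\mu)}\chi(k\mu).
\end{equation}
\end{proposition}

\begin{proof}
For $\nu$ far from the walls, $L(\lambda)\otimes L(\nu)=\bigoplus_\mu L(\nu+\mu)^{\oplus m_\lambda(\mu)}$. Taking the quantum trace of $\Gamma_{L(\lambda)}^k$ on this module shows that $T_{\lambda,k}$ acts on $L(\nu)$ by
\[
\sum_\mu m_\lambda(\mu)\frac{\qdim L(\nu+\mu)}{\qdim L(\nu)}\,q^{k(c(\nu+\mu)-c(\nu)-c(\lambda))}.
\]
This is the value of the first sum in \eqref{eq:T} at the point attached to $\nu$, and these points are Zariski dense. For the second equality, expand $D_\mu$ as a sum over $W$ and replace $\mu$ by $w\mu$.
\end{proof}

Let $\psi^k$ be the Adams operation $e^\mu\mapsto e^{k\mu}$. Let $\iota$ be the $\mathbb C$-algebra involution given by $q^{1/m_o}\mapsto q^{-1/m_o}$ and $e^\mu\mapsto e^{-\mu}$.

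\begin{corollary}\label{cor:eig}
\begin{enumerate}
\item $T_{\lambda,-k}=\iota(T_{\lambda,k})$.
\item Let $k\ge1$ and write $\psi^k\chi(\lambda)=\sum a_{k,\nu}\chi(\nu)$, summed over dominant $\nu\le k\lambda$. Then
\[
T_{\lambda,k}=q^{-kc(\lambda)}\sum_\nu a_{k,\nu}\,q^{c(\nu)/k}\chi(\nu).
\]
In particular, $T_{\lambda,1}=\chi(\lambda)$.
\item If $\mu\in P^+$ is far from the walls, then for all $k\in\Z$,
\begin{equation}\label{eq:Bau}
\sum_{w\in W}\sgn(w)q^{2k(\mu,w\rho)}T_{\mu+w\rho-\rho,\,k}
=\sum_{w\in W}D_{w\mu}e^{kw\mu}
=\sum_{w\in W}q^{2(\rho,w\mu)}\chi(kw\mu).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The involution $\iota$ fixes $D_\mu$ and inverts $z_{\lambda,\mu}$.

(2) We have $\psi^k\chi(\lambda)=\sum m_\lambda(\mu)\chi(k\mu)$ and $k(\mu,\mu)+2(\rho,\mu)=c(k\mu)/k$. If $\chi(k\mu)=\pm\chi(\nu)$ with $\nu$ dominant, then $c(k\mu)=c(\nu)$.

(3) By \eqref{eq:T}, $q^{kc(\lambda)}T_{\lambda,k}$ depends linearly on the function $m_\lambda$. Apply this to the identity $\sum_w\sgn(w)\chi(\mu+w\rho-\rho)=\sum_we^{w\mu}$, and use $c(\mu+w\rho-\rho)=(\mu,\mu)+2(\mu,w\rho)$.
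\end{proof}

Formula \eqref{eq:Bau} is the identity of Baumann mentioned in the introduction.

\subsection{Finiteness and negative orders}
Let $V=\bigoplus L(\lambda)^{\oplus N_\lambda}$ have a nontrivial summand. Let $\Omega_V$ be the set of pairs $(\lambda,\mu)$ with $N_\lambda m_\lambda(\mu)\ne0$, and put $d=d(V)=|\Omega_V|$. By \eqref{eq:T}, the sequence $(T_{V,k})_{k\in\Z}$ satisfies the linear recurrence with characteristic polynomial
\[
p_V(t)=\prod_{(\lambda,\mu)\in\Omega_V}(t-z_{\lambda,\mu})\in R[t].
\]
The weights of each $L(\lambda)$ sum to zero, so $p_V(0)\in\K^\times$.

\begin{proposition}\label{prop:fin}
The ring $R$ is a finite module over $\K[T_{V,1},\dots,T_{V,d}]$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be a valuation ring of the fraction field of $\K[P]$ that contains this subalgebra. Let $v$ be its valuation and $\mathfrak m$ its maximal ideal. Since the integral closure is the intersection of all such rings, it suffices to show that $v(\mu):=v(e^\mu)$ vanishes for all $\mu\in P$.

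Suppose not. After conjugating $v$ by $W$, we may assume that $v(\alpha_i)\le0$ for all $i$. Put $J=\{i\mid v(\alpha_i)=0\}$. The weights of $V$ span $P\otimes\mathbb Q$ and sum to zero. So the minimum $\gamma=v(\mu_0)$ of $v$ on these weights is negative. Let $\Omega\subseteq\Omega_V$ consist of the pairs with $v(\mu)=\gamma$. For $k\in\Z$, define
\[
t_k=e^{-k\mu_0}\sum_{(\lambda,\mu)\in\Omega}N_\lambda m_\lambda(\mu)\,
q^{k(\mu,\mu)-kc(\lambda)+2(\rho,\mu)}\chi_J(k\mu)\in\mathcal O .
\]
We have $\Delta/\Delta_J=\prod_{\alpha\in\Phi^+\setminus Q_J}(1-e^{-\alpha})\in1+\mathfrak m$, and
\[
(\Delta/\Delta_J)\,\chi(k\mu)=\sum_{w\in W_J\backslash W}\sgn(w)\,\chi_J(kw\mu+w\rho-\rho).
\]
The term indexed by $w$ has valuation at least $kv(w\mu)+v(w\rho-\rho)$, and $v(w\rho-\rho)>0$ for $w\notin W_J$. For $k\ge1$ and a weight $\mu$ of $V$, this bound exceeds $k\gamma$ unless $w\in W_J$ and $v(\mu)=\gamma$. By \eqref{eq:T}, it follows that
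\[
t_k-(\Delta/\Delta_J)e^{-k\mu_0}T_{V,k}\in\mathfrak m\qquad(k\ge1).
\]
Since $e^{-\mu_0}\in\mathfrak m$, we obtain $t_1,\dots,t_d\in\mathfrak m$.

The set $\Omega$ is $W_J$-stable. Hence $(t_k)$ satisfies the recurrence whose characteristic roots are the elements $e^{-\mu_0}z_{\lambda,\mu}$ with $(\lambda,\mu)\in\Omega$. These are units of $\mathcal O$, and there are at most $d$ of them. Running the recurrence backwards gives $t_0\in\mathfrak m$. But $t_0=\sum_\Omega N_\lambda m_\lambda(\mu)q^{2(\rho,\mu)}$ lies in $\K^\times$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:neg}
If the elements $T_{V,k}$, $k\in\Z$, generate $R$, then so do $C_{V,1},\dots,C_{V,2d-1}$.
\end{proposition}

\begin{proof}
Let $A=\K[T_{V,1},\dots,T_{V,2d-1}]$, and let $\phi_1,\phi_2:R\to R\otimes_AR$ be the two canonical maps. The sequence $\phi_1(T_{V,k})-\phi_2(T_{V,k})$ satisfies the recurrence with characteristic polynomial $\phi_1(p_V)\phi_2(p_V)$. This polynomial is monic of degree $2d$, and its constant term is a unit. The sequence vanishes for $0\le k\le2d-1$, hence for all $k\in\Z$. So $\phi_1=\phi_2$, and the multiplication map $R\otimes_AR\to R$ is an isomorphism.

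By Proposition \ref{prop:fin}, $R$ is finite over $A$. For a maximal ideal $\mathfrak n$ of $A$, the dimension $r$ of $R/\mathfrak nR$ over $A/\mathfrak n$ therefore satisfies $r^2=r$. So $A\to R/\mathfrak nR$ is surjective for every $\mathfrak n$, and Nakayama's lemma gives $A=R$.
\end{proof}

\subsection{The algebra attached to a simple module}
For $0\ne\lambda\in P^+$, let $P_\lambda=Q+\Z\lambda$. This is the lattice generated by the weights of $L(\lambda)$. Let $G_\lambda$ be the group generated by $W$ and the diagram automorphisms that fix $\lambda$.

\begin{theorem}\label{thm:norm}
Let $V=L(\lambda)$ with $\lambda\neq0$. The integral closure of $A_V$ in its fraction field is $\K[P_\lambda]^{G_\lambda}$. It equals $R$ if and only if $P_\lambda=P$. In particular, in type $\mathsf D_{2m}$ there is no simple module with $A_V=R$.
\end{theorem}

\begin{proof}
By \eqref{eq:T}, $A_V$ is contained in $\K[P_\lambda]^{G_\lambda}$. This ring is integrally closed, and it is finite over $A_V$ by Proposition \ref{prop:fin}. So we must show that the two rings have the same fraction field. Let $\sigma$ be an embedding of the fraction field of $\K[P_\lambda]$ into its algebraic closure that fixes $A_V$. It is enough to prove that $\sigma\in G_\lambda$.

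Apply $\sigma$ to the first sum in \eqref{eq:T}, for all $k\ge0$. The $z_{\lambda,\mu}$ are distinct and the $D_\mu$ are nonzero. By the Vandermonde determinant, there is a permutation $g$ of the weights of $V$ such that
\[
\sigma(z_{\lambda,\mu})=z_{\lambda,g\mu},\qquad \sigma(D_\mu)\in\mathbb Q^\times D_{g\mu}.
\]
As $\sigma$ is multiplicative, $g$ extends to an automorphism of $P_\lambda$. The linear maps permuting the weights form a finite group containing $W$. This group preserves a positive definite form, which must be a multiple of $(\cdot,\cdot)$ because $W$ is irreducible. Hence $g$ is an isometry, and $\sigma(e^\mu)=e^{g\mu}$.

In the factorial ring $\K[P_\lambda]$, nonzero polynomials in $e^\alpha$ and in $e^\beta$ are coprime when $\alpha$ and $\beta$ are not proportional. Also, $q^{2(\alpha,\mu)}e^\alpha-1$ is coprime to $e^\alpha-1$ when $(\alpha,\mu)\neq0$. So the least common denominator of the $D_\mu$ is $\prod_{\alpha\in\Phi^+}(e^\alpha-1)$. The map $\sigma$ preserves it up to a unit. By coprimality, each $e^{g\alpha}-1$ is then associate to some $e^\beta-1$ with $\beta\in\Phi$, so $g\alpha=\pm\beta$. Thus $g$ is an automorphism of $\Phi$. It preserves $W\lambda$, which is the set of longest weights, so $g\in G_\lambda$.

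Diagram automorphisms act faithfully on $P/Q$. Hence $P_\lambda=P$ implies $G_\lambda=W$. If $P_\lambda\ne P$, then some $x_i$ lies outside $\K[P_\lambda]$. Finally, $P/Q$ is not cyclic in type $\mathsf D_{2m}$.
\end{proof}

\section{Character computations in the exceptional types}\label{sec:exc}

\subsection{Levels}
In this section $\fg$ is exceptional. We assign a \emph{level} to each fundamental weight by the following table. The first entry of level $k$ is denoted $\eta_k$, and the second, if there is one, $\eta_k'$.
\[
\begin{array}{c|ccccc|c|l}
&1&2&3&4&5&b&(\deg\vp_1,\dots,\deg\vp_n)\\ \hline
\mathsf G_2&\vp_1&\vp_2&&&&2&(1,2)\\
\mathsf F_4&\vp_4&\vp_3,\vp_1&\vp_2&&&1&(2,3,2,1)\\
\mathsf E_6&\vp_1,\vp_6&\vp_3,\vp_5&\vp_4,\vp_2&&&2&(1,2,2,3,2,1)\\
\mathsf E_7&\vp_7&\vp_6,\vp_1&\vp_5,\vp_2&\vp_4,\vp_3&&1&(2,2,3,4,3,2,1)\\
\mathsf E_8&\vp_8&\vp_7,\vp_1&\vp_6,\vp_2&\vp_5,\vp_3&\vp_4&2&\frac13(5,8,10,15,12,9,6,3)
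\end{array}
\]
We put $\lambda=\eta_1$, so that $V=L(\lambda)$ is the module in \eqref{tab:main}. In the last column, $\deg\mu$ is the coefficient of $\alpha_b$ in $\mu$ divided by the coefficient of $\alpha_b$ in $\lambda$. The weights $\eta_k$ follow an arm of the Dynkin diagram. That such an arm is accounted for by the exterior powers of one module is an observation of Adams and Conway, proved in \cite{Gui05}. The work below is to reach the weights $\eta_k'$.

Let $R_k$ be the subalgebra of $R$ generated by the $x_i$ of level at most $k$, with $R_0=\K$. Throughout, $k$ is one of the levels in the table.

\begin{lemma}\label{lem:level}
If $\kappa\le k\lambda$ is dominant, then either $x^\kappa\in R_{k-1}$ or $\kappa$ is a fundamental weight of level $k$.
\end{lemma}

\begin{proof}
We have $\deg\kappa\le k$ and $\kappa\equiv k\lambda\pmod Q$. Every fundamental weight has degree at least $1$. Suppose that $x_i$ divides $x^\kappa$ and has level $r\ge k$. If $\deg\vp_i>r-1$, then $r=k$ and $\deg(\kappa-\vp_i)<1$, so $\kappa=\vp_i$.

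The remaining weights are $\vp_2$ in $\mathsf E_6$, and $\vp_2,\vp_3$ in $\mathsf E_7$. For these, $\deg\vp_i=r-1$ and $\vp_i\equiv r\lambda\pmod Q$. If $k=r-1$, then $\kappa=\vp_i$, which is impossible because $\lambda\notin Q$. So $k=r$, and $\kappa-\vp_i$ is a dominant weight in $Q$ of degree at most $1$. In these two types the fundamental weights of degree $1$ lie outside $Q$. Hence $\kappa=\vp_i$.
\end{proof}

Put $\delta(\nu)=(c(k\lambda)-c(\nu))/k$. By Corollary \ref{cor:eig}(2), $T_{\lambda,k}$ is a power of $q$ times
\[
S_k=\sum_{\nu\le k\lambda}a_{k,\nu}\,q^{-\delta(\nu)}\chi(\nu).
\]
Lemma \ref{lem:level} gives
\begin{equation}\label{eq:Sk}
S_k\in u_k\,x^{\eta_k}+u_k'\,x^{\eta_k'}+R_{k-1},
\end{equation}
where the second term is omitted if there is no $\eta_k'$. Write $[x^\kappa]f$ for the coefficient of $x^\kappa$ in $f\in R$. Then
\begin{equation}\label{eq:coef}
[x^\kappa]S_k=\sum_{\kappa\le\nu\le k\lambda}a_{k,\nu}\,q^{-\delta(\nu)}\,[x^\kappa]\chi(\nu).
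\end{equation}
In particular, $u_k$ and $u_k'$ involve only nonpositive powers of $q$.

\subsection{The two coefficients}
We shall use the following reduction to a Levi subalgebra. Take an identity between characters whose weights are all $\le\kappa$, and keep only the weights in $\kappa+Q_J$. For dominant $\nu\in\kappa+Q_J$, this replaces $\chi(\nu)$ by $\chi_J(\nu)$ and $x^\nu$ by $\prod\chi_J(\vp_i)^{\nu_i}$. For the other dominant $\nu\le\kappa$, it replaces both by $0$. When $\kappa=k\lambda$, it replaces $\psi^k\chi(\lambda)$ by $\psi^k\chi_J(\lambda)$.

\begin{lemma}\label{lem:u}
The exponents of $q$ in $u_k$ lie in $[-\delta(\eta_k),0]$, and the constant term of $u_k$ is $(-1)^{k-1}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:coef}, which also shows that the constant term is $[x^{\eta_k}]\chi(k\lambda)$. Put $\eta_0=0$. The weights $2\eta_j-\eta_{j-1}-\eta_{j+1}$, $1\le j<k$, are simple roots forming a subdiagram $J$ of type $\mathsf A_{k-1}$. In the variables $y_j=e^{\eta_j-\eta_{j-1}}$, $1\le j\le k$, the character $\chi_J(\eta_j)$ is the elementary symmetric polynomial $e_j$, and $\chi_J(k\lambda)$ is the complete symmetric polynomial $h_k$. The dominant weights in $k\lambda+Q_J$ are the sums $\sum\eta_{j_s}$ with $\sum j_s=k$. So the required number is the coefficient of $e_k$ in the expansion of $h_k$, which is $(-1)^{k-1}$.
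\end{proof}

\begin{lemma}\label{lem:u'}
Suppose that $\eta_k'$ exists, and exclude the levels $k=1,2$ of $\mathsf E_6$. Then some exponent of $q$ in $u_k'$ is smaller than $-\delta(\eta_k)$.
\end{lemma}

\begin{proof}
Put $\omega=\eta_k'$ for $k=2,3$, and $\omega=2\vp_1$ for $k=4$. In the basis of simple roots, $\eta_k-\omega$ has the following coordinates.
\[
\begin{array}{c|ccc}
&k=2&k=3&k=4\\ \hline
\mathsf F_4&0121&&\\
\mathsf E_6&&112321&\\
\mathsf E_7&0112221&1123321&0224321\\
\mathsf E_8&01122221&11233321&02244321
\end{array}
\]
Thus $\omega<\eta_k$ and $\delta(\omega)>\delta(\eta_k)$. It suffices to show that $q^{-\delta(\omega)}$ occurs in $u_k'$.

For $k=2,3$, its coefficient is $a_{k,\omega}$ by \eqref{eq:coef}. Since $k$ is prime, $\psi^k\chi(\lambda)\equiv\chi(\lambda)^k\pmod k$. So $a_{k,\omega}$ is congruent modulo $k$ to the multiplicity of $L(\omega)$ in $V^{\otimes k}$. We recall that $V\otimes V$ is multiplicity free, with the following highest weights.
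\[
\begin{array}{c|l|l}
&\text{highest weights }\kappa&\text{dimensions}\\ \hline
\mathsf F_4&2\lambda,\ \vp_3,\ \vp_1,\ \lambda,\ 0&324+273+52+26+1\\
\mathsf E_6&2\lambda,\ \vp_3,\ \vp_6&351+351+27\\
\mathsf E_7&2\lambda,\ \vp_6,\ \vp_1,\ 0&1463+1539+133+1\\
\mathsf E_8&2\lambda,\ \vp_7,\ \vp_1,\ \lambda,\ 0&27000+30380+3875+248+1
\end{array}
\]

\textbf{Case 1: $k=2$.} Here $\omega=\vp_1$ occurs once in $V\otimes V$, so $a_{2,\omega}$ is odd.

\textbf{Case 2: $k=3$.} Here $\omega=\vp_2$. By Brauer's formula, the multiplicity of $L(\vp_2)$ in $V\otimes L(\kappa)$ is
\[
\sum_{w\in W}\sgn(w)\,m_\lambda\big(w(\vp_2+\rho)-(\kappa+\rho)\big).
\]
For $w\ne1$, the argument of $m_\lambda$ is strictly longer than $\vp_2-\kappa$. As $\kappa$ runs through the lists above, $|\vp_2-\kappa|^2$ takes the values
\[
\mathsf E_6:\ \tfrac{10}3,\tfrac43,\tfrac43;\qquad
\mathsf E_7:\ \tfrac72,\tfrac32,\tfrac32,\tfrac72;\qquad
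\mathsf E_8:\ 4,2,2,4,8,
\]
while $|\lambda|^2=\frac43,\frac32,2$ respectively. So only $w=1$ can contribute. In these types $W\lambda$ is the set of all elements of $\lambda+Q$ of length $|\lambda|$. Hence $L(\vp_2)$ occurs exactly twice in $V^{\otimes3}$, and $a_{3,\omega}\equiv2\pmod3$.

\textbf{Case 3: $k=4$.} Here $\fg$ has type $\mathsf E_7$ or $\mathsf E_8$, with $\eta_4'=\vp_3$ and $\omega=\vp_3+\alpha_1$. For a nonzero sum $\beta$ of simple roots,
\[
c(\vp_3+\beta)-c(\vp_3)=(\beta,\beta)+2(\vp_3+\rho,\beta)\ge4,
\]
with equality exactly when $\beta$ is a simple root other than $\alpha_3$. For such $\beta$, the weight $\vp_3+\beta$ is dominant only if $\beta=\alpha_1$. By \eqref{eq:coef}, the coefficient of $q^{-\delta(\omega)}$ in $u_4'$ is therefore $a_{4,\omega}\,[x_3]\chi(2\vp_1)$. Reduction to $J=\{1\}$ and the identity $h_2=e_1^2-e_2$ give $[x_3]\chi(2\vp_1)=-1$.

To compute $a_{4,\omega}$, take $J=\{2,\dots,n\}$, which has type $\mathsf D_{n-1}$. We have $4\lambda-\omega\in Q_J$. On this subalgebra $\lambda$ restricts to the highest weight of the vector representation, and $\omega$ restricts to $0$. So $a_{4,\omega}$ is the coefficient of the trivial character in $\sum_{j,\pm}\chi_{\mathsf D_{n-1}}(\pm4\varepsilon_j)$. Let $\rho_J=(n-2,\dots,2,1,0)$. The vector $\rho_J\pm4\varepsilon_j$ has the same length as $\rho_J$ only when the entry $2$ is replaced by $-2$. That vector arises from $\rho_J$ by changing the signs of the entries $2$ and $0$, which is a Weyl group element of sign $+1$. Hence $a_{4,\omega}=1$.
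\end{proof}

\section{Varying the highest weight}\label{sec:vary}

In this section $\fg$ is again arbitrary. Let $\F$ be the algebraic closure of $\K$, and let $H=\mathrm{Hom}(P,\F^\times)$. We write $h^\mu$ for the value of $h\in H$ at $\mu$, and $q^{2\nu}$ for the character $\mu\mapsto q^{2(\nu,\mu)}$. The affine space $X=H/W\cong\F^n$ has coordinate ring $R_\F=\F\otimes R$.

Let $\Theta$ be the disjoint union of the variety of pairs of distinct points of $X$ and the variety of nonzero tangent vectors to $X$. It has dimension $2n$. We regard each $\theta\in\Theta$ as a nonzero linear functional on $R_\F$, namely a difference of two evaluations or a point derivation. Its \emph{support} is the corresponding set of two points or one point. Its \emph{rank} is the rank of the infinite matrix
\[
\big(\theta(T_{\lambda,k})\big)_{\lambda\in P^+,\ k\in\Z}.
\]
The aim of this section is to show that the rank is almost always infinite.

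An \emph{exponential polynomial} on a lattice is a function $\sum_jp_j(\mu)h_j^\mu$, where the $p_j$ are nonzero polynomials and the $h_j$ are distinct characters, called its \emph{bases}. This expression is unique. We say that a statement holds for \emph{generic} $\mu\in P$ if it holds on a translate of $P^+$, outside finitely many affine hyperplanes. We use two elementary facts.
\begin{enumerate}
\item[(a)] An exponential polynomial on $P$ that vanishes for generic $\mu$ is zero. Indeed, multiplying by equations of the hyperplanes makes it vanish on a translate of $P^+$, and it satisfies a two-sided linear recurrence in each direction.
\item[(b)] If $h\in H$ has infinite order and $z\in\F^\times$, then $zh^\mu$ is not a root of unity for generic $\mu$. Indeed, the exceptions form at most one coset of a subgroup of smaller rank.
\end{enumerate}

Each row of the above matrix satisfies a linear recurrence with nonzero roots, so it is an exponential polynomial in $k$. If $\theta$ has finite rank, then the bases of all the rows lie in one finite set $\mathcal B\subset\F^\times$.

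\begin{lemma}\label{lem:supp}
If $\theta$ has finite rank, then every point of its support is the orbit of some $\zeta q^{2\rho}$, where $\zeta\in H$ has finite order.
\end{lemma}

\begin{proof}
The map $e^\nu\mapsto\chi(\nu)$ is an $R_\F$-linear surjection $\F[P]\to R_\F$. Its composite with an evaluation or derivation at $y\in X$ is a nonzero functional that kills $\mathfrak m_y^2\F[P]$. It is therefore given by a nonzero exponential polynomial with bases lying over $y$. So
\[
\theta(\chi(\nu))=\sum_jp_j(\nu)h_j^\nu ,
\]
and there is a base over each point of the support.

Let $h$ be one of the $h_j$, and suppose that $hq^{-2w\rho}$ has infinite order for every $w\in W$. Define $h_{j,w}\in H$ by $h_{j,w}^\mu=h_j^{w\mu}$. Let $\mathcal E$ be the nonempty set of pairs $(j,w)$ for which $h_{j,w}/h$ has finite order. Applying $\theta$ to \eqref{eq:Bau} gives
\[
\sum_w\sgn(w)q^{2k(\mu,w\rho)}\theta(T_{\mu+w\rho-\rho,\,k})
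=\sum_{j,w}q^{2(\rho,w\mu)}p_j(kw\mu)\,h_{j,w}^{k\mu}.
\]
Regard both sides as exponential polynomials in $k$. The bases on the left have the form $zq^{2(\mu,w\rho)}$ with $z\in\mathcal B$. By (b), for generic $\mu$ none of these is a root of unity times $h^\mu$. The same is true of $h_{j,w}^\mu$ for $(j,w)\notin\mathcal E$. So the terms indexed by $\mathcal E$ sum to zero. Taking $k=1$, we get
\[
\sum_{(j,w)\in\mathcal E}p_j(w\mu)\,\big(q^{2w^{-1}\rho}h_{j,w}\big)^\mu=0\qquad\text{for generic }\mu .
\]
The characters in this sum are pairwise distinct, because $q^{2w^{-1}\rho}$ is determined by its class modulo elements of finite order. This contradicts (a).
\end{proof}

\begin{lemma}\label{lem:tan}
Every nonzero tangent vector $\theta$ has infinite rank.
\end{lemma}

\begin{proof}
Suppose that the rank is finite. By Lemma \ref{lem:supp}, $\theta$ is based at the orbit of $h=\zeta q^{2\rho}$, with $\zeta$ of finite order. The stabiliser of $h$ in $W$ is trivial, and $\Delta(h)\neq0$. So $\theta$ lifts to a derivation at $h$, given by $\theta(e^\mu)=Y(\mu)h^\mu$ for a nonzero linear form $Y$. Applied to the middle expression in \eqref{eq:Bau}, it gives
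\[
\sum_w\big(k\,Y(w\mu)D_{w\mu}(h)+\theta(D_{w\mu})\big)\big(\zeta^{w\mu}q^{2(\mu,w^{-1}\rho)}\big)^k .
\]
Let $B(\Lambda)$ be the sum, over all roots of unity $z$, of the coefficient of $kz^k$ in $\theta(T_{\Lambda-\rho,k})$. Fix $w$, and compare the bases that are roots of unity times $q^{2(\mu,w^{-1}\rho)}$. By (b), for generic $\mu$ only one summand on each side of \eqref{eq:Bau} contributes, and we obtain
\[
\sgn(w)B(\mu+w^{-1}\rho)=Y(w\mu)D_{w\mu}(h).
\]
Put $\Lambda=\mu+w^{-1}\rho$, so that $w\mu=w\Lambda-\rho$. Expanding $D_{w\mu}$, we find that for generic $\Lambda$ and every $w$,
\[
\Delta(h)B(\Lambda)=Y(w\Lambda-\rho)\sum_{u\in W}\sgn(wu)\,\zeta^{u\rho}q^{2(u\rho,w\Lambda)}.
\]
By (a), the exponential polynomial in $\Lambda$ on the right is independent of $w$. Its coefficient at the base $q^{2\rho}$ is the affine function $\zeta^{w\rho}Y(w\Lambda-\rho)$. Compare $w=1$ with the simple reflection $w=s_i$, and evaluate at $\Lambda=\rho$. This gives $Y(\alpha_i)=0$ for every $i$, a contradiction.
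\end{proof}

\section{Generators of the centre}\label{sec:main}

\subsection{Main result}
Recall that $d(V)$ is the sum, over the non-isomorphic simple summands of $V$, of their numbers of distinct weights.

\begin{theorem}\label{thm:main}
For every complex simple Lie algebra $\fg$, there is a module $V$ such that
\[
\mathcal Z(\U_q(\fg))=\K[C_{V,1},\dots,C_{V,2d(V)-1}].
\]
More precisely, the following hold.
\begin{enumerate}
\item If $\fg$ is exceptional, one may take for $V$ the simple module of dimension $7$, $26$, $27$, $56$ or $248$. The centre is the polynomial algebra in the $n$ elements $T_{V,k}$ listed in \eqref{tab:main}.
\item For every $\fg$ there is a finite set $\mathcal S_0\subset P^+$ with the following property. For each finite set $\mathcal S$ with $\mathcal S_0\subseteq\mathcal S\subset P^+$, one may take
\[
V=\bigoplus_{\lambda\in\mathcal S}L(\lambda)^{\oplus N_\lambda}
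\]
for all $(N_\lambda)\in\Z_{\ge0}^{\mathcal S}$ outside the zero set of a nonzero polynomial.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main result}

\begin{proof}[Proof of (1)]
We use the notation of Section \ref{sec:exc}. We show by induction on $k$ that $R_k$ is generated by $R_{k-1}$ and $T_{V,k}$, together with $T_{V,-k}$ when $\eta_k'$ exists.

The involution $\iota$ fixes every $x_i$, except that in type $\mathsf E_6$ it exchanges $x_1$ with $x_6$ and $x_3$ with $x_5$. In particular it preserves each $R_k$. By Corollary \ref{cor:eig}(1), $T_{V,-k}$ is a power of $q$ times $\iota(S_k)$. Write $\bar u=\iota(u)$ for $u\in\K$.

If there is no $\eta_k'$, the claim follows from \eqref{eq:Sk}, since $u_k\ne0$ by Lemma \ref{lem:u}.

In type $\mathsf E_6$ with $k=1,2$, we have $\eta_k'\not\equiv k\lambda\pmod Q$, so $u_k'=0$. Then $S_k$ yields $x^{\eta_k}$, and $\iota(S_k)$ yields $x^{\eta_k'}$.

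In all other cases $\iota$ fixes $x^{\eta_k}$ and $x^{\eta_k'}$. Modulo the subspace $R_{k-1}$, we then have
\[
\begin{pmatrix}S_k\\ \iota(S_k)\end{pmatrix}\equiv
\begin{pmatrix}u_k&u_k'\\ \bar u_k&\bar u_k'\end{pmatrix}
\begin{pmatrix}x^{\eta_k}\\ x^{\eta_k'}\end{pmatrix}.
\]
By Lemmas \ref{lem:u} and \ref{lem:u'}, the highest exponent of $q$ in $u_k\bar u_k'$ is greater than $\delta(\eta_k)$. Every exponent in $\bar u_ku_k'$ is at most $\delta(\eta_k)$. So the determinant is nonzero, and the induction step follows.

Thus the $n$ listed elements generate $R$. They are algebraically independent, because $R$ has transcendence degree $n$. Proposition \ref{prop:neg} now applies with $d(V)=7,25,27,56,241$. This gives the last column of \eqref{tab:main}; in type $\mathsf G_2$ no negative order was used, so orders $1$ and $2$ suffice.
\end{proof}

\begin{proof}[Proof of (2)]
For a finite set $\mathcal S\subset P^+$, let $r_{\mathcal S}(\theta)$ be the rank of the matrix $(\theta(T_{\lambda,k}))_{\lambda\in\mathcal S,\,k\in\Z}$. Its entries are regular functions on $\Theta$. So the sets
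\[
\Theta_{\mathcal S}=\{\theta\in\Theta\mid r_{\mathcal S}(\theta)\le2n\}
\]
are closed, and they shrink as $\mathcal S$ grows. As $\Theta$ is Noetherian, there is a finite $\mathcal S_0$ such that $\Theta_{\mathcal S}$ equals the intersection $\Theta_\infty$ of all these sets whenever $\mathcal S\supseteq\mathcal S_0$. The elements of $\Theta_\infty$ have finite rank. By Lemmas \ref{lem:supp} and \ref{lem:tan}, they form a countable set. A countable variety over the uncountable field $\F$ is finite, so $\Theta_\infty$ is finite. Enlarge $\mathcal S_0$ to contain the fundamental weights. Since $T_{\vp_i,1}=x_i$, we then have $r_{\mathcal S}\ge1$ on all of $\Theta$.

Fix $\mathcal S\supseteq\mathcal S_0$, and consider the closed set
\[
I=\Big\{(N,\theta)\in\F^{\mathcal S}\times\Theta\ \Big|\ \sum_{\lambda\in\mathcal S}N_\lambda\,\theta(T_{\lambda,k})=0\text{ for all }k\in\Z\Big\}.
\]
Its fibre over $\theta$ is a linear subspace of codimension $r_{\mathcal S}(\theta)$. This codimension is at least $2n+1$ outside the finite set $\Theta_\infty$, and at least $1$ on it. Since $\dim\Theta=2n$, we get $\dim I<|\mathcal S|$. Hence some nonzero polynomial vanishes on the projection of $I$ to $\F^{\mathcal S}$.

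Choose $N\in\Z_{\ge0}^{\mathcal S}$ outside its zero set; such $N$ exist because $\Z_{\ge0}^{\mathcal S}$ is Zariski dense. Let $V$ be the corresponding module, and put $A=\F[T_{V,k}\mid k\in\Z]$. By the choice of $N$, no $\theta\in\Theta$ kills all the $T_{V,k}$. In particular $V$ has a nontrivial summand, so $R_\F$ is finite over $A$ by Proposition \ref{prop:fin}. For each maximal ideal $\mathfrak n$ of $A$, the finite-dimensional algebra $R_\F/\mathfrak nR_\F$ has only one point and no nonzero tangent vector. It is therefore equal to $\F$. Nakayama's lemma gives $A=R_\F$. So the $T_{V,k}$, $k\in\Z$, generate $R$ over $\K$, and Proposition \ref{prop:neg} completes the proof.
\end{proof}

\begin{remark}\label{rem:open}
Theorem \ref{thm:norm} suggests the following statement: for a nontrivial simple module $V=L(\lambda)$, one has $A_V=\mathcal Z(\U)$ if and only if $P_\lambda=P$. That theorem proves the necessity of the condition. It also shows that, when the condition holds, $\mathcal Z(\U)$ is finite over $A_V$ and has the same fraction field. So the statement is equivalent to the normality of $A_V$ whenever $P_\lambda=P$.

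We have not proved this in general. It holds for the smallest module in types $\mathsf A$ and $\mathsf C$ by \cite{Bau98,Li10,DZ25}, and in the exceptional types by Theorem \ref{thm:main}(1). We do not know whether it holds for the spin module of $\mathsf B_n$, or a half-spin module of $\mathsf D_{2m+1}$, in arbitrary rank. In those types the module supplied by Theorem \ref{thm:main}(2) is reducible and is not given explicitly.
\end{remark}

\end{document}
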